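\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\setenumerate{label=\textup{(}\roman*\textup{)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\freiman}{Fre\u{\i}man}
\title{Finding a convex progression containing an iterated sumset}
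\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Polynomial \freiman{}--Ruzsa Conjecture for iterated sumsets, over $\ZZ$ and in every abelian group. If $X=\ell A$ satisfies $|X+X|\le K|X|$ and $\ell\gg_\eps(\log K)^{1+\eps}$, then $X$ lies in one translate of a convex progression of rank $O_\eps(\log K)$ and size $K^{O_\eps(1)}|X|$. This conclusion fails for $\ell=o(\log K)$.

For symmetric $A$ we also determine $|nA|$, for all $n\ge \ell$ at once, up to a factor $K^{O_\eps(1)}$. The conjecture for arbitrary sets, which is the case $\ell=1$, is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and statements}

A \emph{convex progression} of \emph{rank} $r$ in an abelian group $G$ is a set
\[
P=H+\psi(\ZZ^r\cap Q),
\]
where $H\le G$ is a finite subgroup, $\psi\colon\ZZ^r\to G$ is a homomorphism and $Q\subseteq\RR^r$ is a symmetric convex body. Its \emph{size} is $|H|\,|\ZZ^r\cap Q|$, which is at least $|P|$. The central quantitative question about sets of small doubling is whether these objects account for all of them, up to polynomial losses.

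\begin{conjecture}[Polynomial \freiman{}--Ruzsa]\label{conj:pfr}
Let $K\ge2$, and let $X$ be a finite subset of an abelian group with $|X+X|\le K|X|$. Then $X$ is covered by $K^{O(1)}$ translates of a convex progression of rank $O(\log K)$ and size at most $K^{O(1)}|X|$.
\end{conjecture}

Lovett and Regev \cite{LR} showed that $Q$ cannot be required to be a box. Sanders \cite{Sanders,Sanders2} obtained quasipolynomial bounds. The best general result in the literature is due to Raghavan \cite{Rag}: one may take the rank to be $O(\log K\log\log 3K)$, with the number of translates and the ratio $|P|/|X|$ both at most $K^{O(\log\log 3K)}$.

Manners \cite{Man} studied the weaker problem in which the size of $P$ is ignored and one asks only for a large piece of small dimension. He found a piece of dimension $O(\log K)$ and density $\exp(-O(\log^2K))$, and suggested that results over $\mathbb F_2^n$ might do better. Green, Manners and Tao \cite{GMT} confirmed this, and the resolution of Marton's conjecture by Gowers, Green, Manners and Tao then gave the following.

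\begin{theorem}[{\cite[Theorem 1.3]{GGMT}}]\label{thm:weak}
If $S\subseteq\ZZ^D$ is finite and $|S+S|\le K|S|$, then some affine subspace of dimension $O(\log K)$ contains at least $K^{-O(1)}|S|$ points of $S$.
\end{theorem}

This says nothing about the arrangement of $S$ inside the subspace, and for $D=1$ it is empty. We show that it nonetheless yields the full strength of Conjecture \ref{conj:pfr}, including the bound on the size, for sets of the form $\ell A=A+\dots+A$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. Let $A$ be a finite non-empty subset of an abelian group, let $K\ge2$, and suppose that
\[
|2\ell A|\le K|\ell A|,\qquad \ell\ge C_\eps(\log K)^{1+\eps}.
\]
Then $\ell A$ is contained in a single translate of a convex progression of rank at most $C_\eps\log K$ and size at most $K^{C_\eps}|\ell A|$.
\end{theorem}

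The hypothesis on $\ell$ is close to necessary. Take $A=\{0,\pm e_1,\dots,\pm e_N\}\subseteq\ZZ^N$ with $N\ge\ell$. Then $|2\ell A|/|\ell A|\le|\ell A|\le(4eN/\ell)^\ell$, so for $\ell=o(\log K)$ we may take $N=\lfloor\ell K^{1/\ell}/4e\rfloor$. A progression containing a translate of $\ell A$ has rank at least $N$, and $N/\log K\to\infty$.

One scale also determines all larger scales.

\begin{theorem}\label{thm:growth}
In Theorem \ref{thm:main}, suppose also that $0\in A=-A$. Then there are $r\le C_\eps\log K$ and $c_0,\dots,c_r\in(0,\infty]$ such that
\[
K^{-C_\eps}\min_{0\le j\le r}c_jn^j\ \le\ |nA|\ \le\ K^{C_\eps}\min_{0\le j\le r}c_jn^j\qquad\text{for all }n\ge\ell .
\]
In particular $|2nA|\le K^{O_\eps(1)}|nA|$ for all $n\ge\ell$.
\end{theorem}

Statements of both kinds were known with much weaker bounds. Tao and Vu \cite{TVjohn} proved John-type theorems for iterated sumsets. The long-range inverse theorem that Nguyen and Vu \cite{NV} deduce from these has a constant that is triply exponential in the growth exponent. In arbitrary groups, Breuillard and Tointon \cite{BT} showed that doubling at one large scale persists at all larger scales, and Tao \cite{Tao} showed that the subsequent growth is piecewise monomial, in both cases without explicit dependence on $K$. Our results make these dependences polynomial in the abelian case.

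We stress that we do not prove Conjecture \ref{conj:pfr} in general. Nor do we improve on \cite{Rag} for arbitrary sets.

\subsection{Outline of the proof}

Put $X=\ell A$ and $d=\log K$. We want to lift $A$ to a lattice of rank $O(d)$ in such a way that the lattice points of $\ell$ times its convex hull are not much more numerous than $X$.

The main idea is to apply Theorem \ref{thm:weak} to the large spectrum of a set rather than to the set itself. The large spectrum has large additive energy. Whenever it can be placed in a torsion-free group, it therefore has a large low-dimensional piece. The elements on which this piece is nearly trivial form a convex progression of low rank, and Parseval's identity covers that progression by $K^{O(1)}$ translates of the set.

The difficulty is to reach a torsion-free group when $\ell$ is barely larger than $d$. We proceed as follows.
\begin{itemize}
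\item We find a set $T$ of size $\ex p(-d^{1+\eps/3})|X|$ whose $d^7$-fold sumset is covered by few translates of $X-X$. Since $T$ is so divisible, the idea above applies to it directly, and gives a first lattice.
\item We adjoin elements of $A$ to this lattice one at a time, until a Gaussian on it is roughly invariant under all of $A$. The reverse Minkowski theorem then lifts \emph{every} element of $A$ to a short vector. This gives a progression of the right size, but of rank $d^{1+\eps/2}$.
\item That progression comes from a convex set in a torus, whose dual is torsion-free. A second use of Theorem \ref{thm:weak} brings the rank down to $O(d)$.
\end{itemize}

Several ingredients are borrowed. The construction of $T$ rests on a variant of Raghavan's entropy argument \cite[Section 3]{Rag}, run in the dual group. The use of slow growth to make large Fourier coefficients nearly trivial on a set follows Sanders \cite{Sanders2}. Adjoining generators greedily is familiar from inverse Littlewood--Offord theory \cite{TVsharp}. The results we use about lattices are due to Regev and Stephens-Davidowitz \cite{RSD}.

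\subsection{Layout of the paper}

Section \ref{sec:tools} describes our progressions and collects tools concerning spectra and lattices. Section \ref{sec:main} carries out the construction and proves Theorems \ref{thm:main} and \ref{thm:growth}. Appendix \ref{app:entropy} contains the entropy argument. Appendix \ref{app:count} proves a lattice point estimate, needed only to pass from the cardinality of a progression to its size.

\subsection{Notation}

We fix $\eps\in(0,1]$, and allow the constants in $O(\cdot)$ and $\ll$ to depend on it. We write $e(x)=e^{2\pi ix}$, $\HH$ for Shannon entropy, and $E(S)$ for the number of solutions of $s_1+s_2=s_3+s_4$ in $S$. Compact groups, including finite ones, carry the Haar probability measure $\mu$, and $\hat f(\gamma)=\int f\gamma\,d\mu$.

For a countable subset $S$ of a Euclidean space, $\rho(S)=\sum_{x\in S}e^{-\pi|x|^2}$. The covolume of a lattice in its span is written $\det$. In dimension zero, volumes and determinants equal $1$.

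We use the Pl\"unnecke inequalities, Ruzsa's covering lemma, the Balog--Szemer\'edi--Gowers theorem and John's theorem in their standard forms; see \cite{TV}.

\section{Progressions, spectra and lattices}\label{sec:tools}

Let $A$ be a finite subset of an abelian group $G$, with $0\in A=-A$. Define $\phi\colon\ZZ^A\to G$ by $\phi(z)=\sum_a z_aa$, and put $\cR=\ker\phi$. Let $\cB$ be the closed unit ball of the $\ell^1$ norm on $\RR^A$, so that $nA=\phi(\ZZ^A\cap n\cB)$.

\begin{definition}
For a rational subspace $V\le\RR^A$ and real $n\ge0$, put
\[
P_V(n)=\phi\big(\ZZ^A\cap(n\cB+V^\perp)\big).
\]
\end{definition}

This set contains $nA$ when $n$ is an integer, and it shrinks as $V$ grows. Let $\Gamma_V$ and $B_V$ be the images of $\ZZ^A$ and $\cB$ in $\RR^A/V^\perp$, and let $H_V=\phi(\ZZ^A\cap V^\perp)$. Then $\Gamma_V$ is a lattice of rank $\dim V$, and $\phi$ induces a homomorphism $\Gamma_V\to G/H_V$. The set $P_V(n)$ is the union of the cosets in the image of $\Gamma_V\cap nB_V$.

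If $V\supseteq\cR^\perp$ then $H_V$ is finitely generated and torsion, hence finite. In that case $P_V(n)$ is, for $n>0$, a convex progression of rank $\dim V$ and size $|H_V|\,|\Gamma_V\cap nB_V|$.

\begin{lemma}\label{lem:round}
Let $r=\dim V$.
\begin{enumerate}
\item For each $y\in\RR^A$, the coset $y+V^\perp$ contains a vector of $\ell^1$ norm at most $\|y\|_1$ with at most $r$ non-zero coordinates.
\item We have $n\cB\subseteq(\ZZ^A\cap n\cB)+r\cB+V^\perp$. Hence $P_V(n)\subseteq nA+P_V(r)$ for integers $n\ge0$.
\item For $C,n>0$, the set $P_V(Cn)$ is covered by $(2C+1)^r$ translates of $P_V(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the vectors of least $\ell^1$ norm in the coset, take one with smallest support. If the support had more than $r$ elements, it would carry a non-zero $v\in V^\perp$. In the direction $v$ the norm is locally affine, hence locally constant, so we could move along $\pm v$ until a coordinate vanished. This proves (i), and (ii) follows on rounding each coordinate towards zero.

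For (iii), take a maximal subset of $\Gamma_V\cap CnB_V$ whose non-zero differences avoid $nB_V$, and compare volumes.
\end{proof}

The next lemma is the link with the dual group. Part (i) is a standard fact about large spectra.

\begin{lemma}\label{lem:spec}
Let $f\ge0$ be a function on a compact abelian group, with $\int f=1$ and $f\le1/\sigma$. Suppose that $f$ is supported on a compact set $Y$ with $\mu(Y+Y)\le L\sigma$, and put $S=\{\gamma:|\hat f(\gamma)|^2\ge1/2L\}$.
\begin{enumerate}
\item We have $1/(2L\sigma)\le|S|\le2L/\sigma$ and $E(S)\ge|S|^3/8L^3$.
\item Let $Z$ be a finite set such that the translates $z+Y$, $z\in Z$, are disjoint, and let $|c_z|=1$. If $|\EE_{z\in Z}c_z\gamma(z)|\ge1/4$ for at least $|S|/M$ characters $\gamma\in S$, then $|Z|\le64L^2M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sum|\hat f|^2\le1/\sigma$, which gives the upper bound on $|S|$. By Cauchy--Schwarz, $\sum|\hat f|^4=\int(f*f)^2\ge1/(L\sigma)$. Characters outside $S$ contribute at most half of this last quantity, and $|\hat f|\le1$, so the lower bound follows.

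Let $g=\sum_{\gamma\in S}b_\gamma\gamma$, with phases $b_\gamma$ chosen so that $\int fg=\sum_{\gamma\in S}|\hat f(\gamma)|$. Then
\[
\frac{|S|^4}{4L^2}\le\Big(\int f|g|\Big)^4\le\int f|g|^4\le\frac{E(S)}{\sigma},
\]
which completes the proof of (i).

For (ii), put $F=\EE_{z\in Z}c_zf(\cdot-z)$. Disjointness gives $\int|F|^2\le1/(\sigma|Z|)$, while Parseval's identity gives $\int|F|^2\ge|S|/(32LM)\ge1/(64L^2M\sigma)$.
\end{proof}

We always apply (ii) to a maximal such $Z$ inside some set $Z'$. It then shows that $Z'$ is covered by $64L^2M$ translates of $Y-Y$.

Theorem \ref{thm:weak} and the Balog--Szemer\'edi--Gowers theorem give the following.

\begin{corollary}\label{cor:weak}
If $S\subseteq\QQ^D$ is finite and $E(S)\ge|S|^3/L$ with $L\ge2$, then some rational linear subspace of dimension $O(\log L)$ contains at least $L^{-O(1)}|S|$ points of $S$.
\end{corollary}

We turn to lattices. Let $\Lambda$ be a lattice of rank $n$ in a Euclidean space, let $U$ be a subspace spanned by vectors of $\Lambda$, and let $\pr$ be the orthogonal projection onto $U^\perp$. For every $x$,
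\begin{gather}
e^{-\pi|x|^2}\rho(\Lambda)\le\rho(x+\Lambda)\le\rho(\Lambda),\label{eq:shift}\\
\rho(x+\Lambda)\le\rho(\Lambda\cap U)\,\rho(\pr x+\pr\Lambda),\label{eq:fibre}\\
\rho(\{y\in\Lambda:|y|\le\sqrt n\})\ge\tfrac12\rho(\Lambda).\label{eq:ban}
\end{gather}
The first inequality in \eqref{eq:shift} comes from pairing $y$ with $-y$, and the second from Poisson summation. Applying the second to each fibre of $\pr$ gives \eqref{eq:fibre}. The bound \eqref{eq:ban} follows from \cite[Lemma 1.5]{Ban}.

\begin{theorem}[Regev and Stephens-Davidowitz \cite{RSD}]\label{thm:rsd}
Let $\Lambda$ be a lattice of rank $n\ge1$.
\begin{enumerate}
\item If every sublattice has determinant at least $1$, then $\rho(10(\log n+2)\cdot\Lambda)\le3/2$.
\item If $\det(\pr\Lambda)\le1$ for every $U$ as above, then the covering radius of $\Lambda$ is at most $10(\log n+10)^{3/2}\sqrt n$.
\end{enumerate}
\end{theorem}

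We need these in the following form.

\begin{lemma}\label{lem:split}
Let $\Lambda$ be a full-rank lattice in a Euclidean space of dimension at most $n$, where $n\ge2$. There is a subspace $U$ spanned by vectors of $\Lambda$ such that:
\begin{enumerate}
\item the covering radius of $\Lambda\cap U$ in $U$ is $O(\sqrt n\log^{5/2}n)$;
\item if $\rho(x+\Lambda)\ge\frac12\rho(\Lambda)$, then some $z\in x+\Lambda$ has $|\pr z|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t=15(\log n+2)$, and choose $U$ to minimize $\det(\Lambda\cap U)t^{-\dim U}$. Comparing $U$ with its subspaces shows that every quotient of $\Lambda\cap U$ of rank $j$ has determinant at most $t^j$. So (i) follows from Theorem \ref{thm:rsd}(ii).

Comparing $U$ with larger subspaces shows that every sublattice of $\pr\Lambda$ of rank $j$ has determinant at least $t^j$. Hence $\rho(2^{-1/2}\pr\Lambda)\le3/2$, by Theorem \ref{thm:rsd}(i). If every point of $\pr(x+\Lambda)$ has norm greater than $1$, then \eqref{eq:fibre} and \eqref{eq:shift} give
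\[
\frac{\rho(x+\Lambda)}{\rho(\Lambda)}\le\rho\big(\pr(x+\Lambda)\big)\le e^{-\pi/2}\rho\big(2^{-1/2}\pr(x+\Lambda)\big)\le\tfrac32e^{-\pi/2}<\tfrac12 .\qedhere
\]
\end{proof}

\section{Constructing the progression}\label{sec:main}

Throughout this section $G$ is generated by a finite set $A$ with $0\in A=-A$, and
\[
X=\ell A,\qquad|2X|\le K|X|,\qquad d=\log K,\qquad\ell\ge d^{1+\eps}.
\]
We also assume that $d$ is large in terms of $\eps$. This is harmless, since we may increase $K$ at the expense of $C_\eps$.

Call a set \emph{controlled} if it is covered by $K^{O(1)}$ translates of $2X$. By the Pl\"unnecke inequalities and Ruzsa's covering lemma, $kX$ is covered by $K^{k+1}$ translates of $2X$. So sums and differences of boundedly many controlled sets are controlled. A controlled set has at most $K^{O(1)}|X|$ elements.

Both of our main results will follow from the next one.

\begin{theorem}\label{thm:tech}
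There is a rational subspace $V\supseteq\cR^\perp$ of dimension $O(d)$ such that $P_V(\ell)$ is controlled.
\end{theorem}

In Stages A to D below, $G$ is assumed to be finite. We remove this assumption in Section \ref{subsec:end}.

\subsection{Stage A: a large divisible set}

\begin{proposition}\label{prop:A}
Let $m=\lceil d^7\rceil$. There is a set $T\subseteq G$, with $0\in T=-T$, such that $mT$ is controlled and $|T|\ge\exp(-d^{1+\eps/3})|X|$.
\end{proposition}

We need the following lemma, which is proved in Appendix \ref{app:entropy}. Here $\alpha_n$ denotes the sum of $n$ independent copies of $\alpha$.

\begin{lemma}\label{lem:entropy}
Let $S$ be a finite non-empty subset of an abelian group with $|S-S|\le e^\delta|S|$, and let $\eta>0$. There is a random variable $\alpha$ with values in $S$ such that $\HH(\alpha)\ge\log|S|-\delta/\eta$, and
\[
\HH(\alpha_n)\le\HH(\alpha)+(\delta/\eta)n^{6\eta}
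\]
whenever $n$ is a power of two.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Apply Lemma \ref{lem:spec} with $Y=X$, $f=1_X/\mu(X)$, $\sigma=\mu(X)$ and $L=K$. By the Balog--Szemer\'edi--Gowers theorem, the spectrum $S$ has a subset $S_1$ with $|S_1|\ge K^{-O(1)}|S|$ and $|S_1-S_1|\le e^\delta|S_1|$, where $\delta=O(d)$.

Let $\alpha$ be the random character given by Lemma \ref{lem:entropy} for $S_1$, with $\eta=\eps/1000$. Let $\beta$ be uniform on $S_1$ and independent of everything else. Put $u(x)=\EE\,\alpha(x)$ and $v(x)=\EE\,\beta(x)$, and define
\[
T=\{x\in G:|u(x)|^2\ge1-1/2m^2\}.
\]

We first show that $T$ is large. Let $n\in[d^{17},2d^{17}]$ be a power of two. The Kaimanovich--Vershik inequality \eqref{eq:kv} gives
\[
\HH(\beta-\alpha_n)\le\HH(\beta-\alpha)+\HH(\alpha_n)-\HH(\alpha)\le\log|S_1|+\delta+(\delta/\eta)n^{6\eta}\le\log|S_1|+D,
\]
where $D=d^{1+\eps/4}$. The collision probability of a random variable is at least $e^{-\HH}$. So, by Parseval's identity,
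\[
\sum_x|v(x)|^2|u(x)|^{2n}\ge e^{-D}\frac{|G|}{|S_1|},\qquad\sum_x|v(x)|^2=\frac{|G|}{|S_1|}.
\]
Outside $T$ we have $|u|^{2n}\le e^{-n/2m^2}\le\frac12e^{-D}$. Hence $|T|\ge\frac12e^{-D}|G|/|S_1|$. Since $|S_1|\le2K|G|/|X|$, this is the required bound.

Next we show that $mT$ is controlled. If $\chi$ is the difference of two independent copies of $\alpha$, then $1-|u(x)|^2=\frac12\EE|\chi(x)-1|^2$. So $(1-|u|^2)^{1/2}$ is subadditive, and $|u|\ge1/2$ on $mT$.

Let $Z\subseteq mT$ be maximal such that the sets $z+X$ are disjoint, and choose phases $c_z$ with $c_zu(z)\ge1/2$. The set
\[
S_2=\{\gamma\in S_1:|\EE_{z\in Z}c_z\gamma(z)|\ge1/4\}
\]
then contains $\alpha$ with probability $p\ge1/4$. Now
\[
\log|S_1|-\delta/\eta\le\HH(\alpha)\le\log2+p\log|S_2|+(1-p)\log|S_1|,
\]
so $|S_2|\ge K^{-O(1)}|S_1|$. By Lemma \ref{lem:spec}(ii) we have $|Z|\le K^{O(1)}$, and $mT\subseteq Z+2X$.
\end{proof}

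\subsection{Stage B: a first lattice}

We now use the construction of Section \ref{sec:tools} with $T$ in place of $A$, and write $P^T_V$ for the resulting progressions.

\begin{proposition}\label{prop:B}
There is a rational subspace $V_0\le\RR^T$ of dimension $O(d)$ such that $P^T_{V_0}(d^3)$ is controlled.
\end{proposition}
\begin{proof}
We work in the subgroup $G'$ generated by $T$. Put $k=\lceil d\rceil$ and $J=\lfloor d^6/2\rfloor$, so that $kJ\le m$. Since $|JT|\le K^{O(1)}|X|\le e^{2d^2}|T|$, there is a $j$ with $1\le j<J$ and $|(j+1)T|\le(1+O(d^{-4}))|jT|$. Translation by $t\in T$ therefore changes $\Phi=jT$ in only $O(d^{-4}|\Phi|)$ elements, and so
\begin{equation}\label{eq:folner}
|1-\gamma(t)|\,|\EE_{x\in\Phi}\gamma(x)|\ll d^{-4}\qquad(t\in T,\ \gamma\in\widehat{G'}).
\end{equation}

Let $Y_0=4X\cap G'$. Let $f$ be the density on $G'$ of the sum of a uniform element of $Y_0$ and $k$ uniform elements of $\Phi$, all independent. Then $f\le1/\mu(Y_0)$, and $f$ is supported on the controlled set $Y=Y_0+mT$. Each translate of $2X$ meets $G'$ inside a translate of $Y_0$, so $|Y+Y|\le K^{O(1)}|Y_0|$. Thus Lemma \ref{lem:spec} applies, with $\sigma=\mu(Y_0)$ and $L=K^{O(1)}$.

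If $\gamma$ lies in the spectrum $S$, then $|\EE_{x\in\Phi}\gamma(x)|^k\ge K^{-O(1)}$, so $|\EE_{x\in\Phi}\gamma(x)|\gg1$. By \eqref{eq:folner} there is a vector $\xi(\gamma)\in\QQ^T$ with
\[
\gamma(t)=e(\xi(\gamma)_t)\quad(t\in T),\qquad\|\xi(\gamma)\|_\infty\ll d^{-4}.
\]
The map $\xi$ is injective because $T$ generates $G'$. It preserves additive quadruples because the coordinates are small. So Corollary \ref{cor:weak} gives a rational subspace $V_0$ of dimension $O(d)$ containing $\xi(\gamma)$ for at least $K^{-O(1)}|S|$ characters $\gamma\in S$.

Take such a $\gamma$, and take $x\in P^T_{V_0}(d^3)$. Write $x=\sum_tz_tt$, where $z\in y+V_0^\perp$ and $\|y\|_1\le d^3$. Then
\[
\gamma(x)=e(\langle\xi(\gamma),z\rangle)=e(\langle\xi(\gamma),y\rangle)=1+O(1/d).
\]
By Lemma \ref{lem:spec}(ii), with all $c_z=1$, the set $P^T_{V_0}(d^3)$ is covered by $K^{O(1)}$ translates of the controlled set $Y-Y$.
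\end{proof}

\subsection{Stage C: lifting every generator}

\begin{proposition}\label{prop:C}
There is a rational subspace $V_1\le\RR^A$ of dimension at most $\ell$ such that $P_{V_1}(\ell)$ is controlled.
\end{proposition}
\begin{proof}
Let $H$, $\Gamma_0$ and $B_0$ be the subgroup, lattice and convex body attached to $T$ and $V_0$. Let $\psi_0\colon\Gamma_0\to G/H$ be the induced map, and put $r_0=\dim V_0$. By John's theorem there is a Euclidean norm whose unit ball contains $B_0$ and is contained in $\sqrt{r_0}B_0$. Every $t+H$ with $t\in T$ is then the image of a vector of $\Gamma_0$ of norm at most $1$. Every vector of $\Gamma_0$ of norm at most $d^2$ maps to a coset contained in $P^T_{V_0}(d^3)$.

Put
\[
N_0=\lfloor d^{1+\eps/2}\rfloor,\qquad R=\sqrt{N_0}\log^3N_0,\qquad\Omega=P^T_{V_0}(d^3)+X .
\]
The set $\Omega$ is controlled, and is a union of cosets of $H$. Given $a_1,\dots,a_N\in A$ with $N\le N_0$, let $\Gamma_N$ be the orthogonal sum $\Gamma_0\oplus\ZZ^N$, which has rank at most $2N_0$. Define
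\[
\psi_N\colon\Gamma_N\to G/H,\qquad\psi_N(z,w)=\psi_0(z)+\sum_iw_ia_i .
\]
If $|(z,w)|\le R$, then $|z|\le d^2$ and $\|w\|_1\le\sqrt{N_0}R\le\ell$. Hence
\begin{equation}\label{eq:ball}
\psi_N(\{y\in\Gamma_N:|y|\le R\})\subseteq\Omega/H .
\end{equation}

\emph{Choosing the elements $a_i$.} For $x\in G/H$ put $g_N(x)=\rho(\psi_N^{-1}(x))$, and let
\[
s_N=\frac{1}{g_N(0)}\sum_xg_N(x).
\]
The function $g_N$ is even, and by \eqref{eq:shift} it is largest at $0$. From \eqref{eq:shift}, \eqref{eq:ban} and \eqref{eq:ball} we get
\begin{equation}\label{eq:s}
s_0\ge e^{-\pi}|T|/|H|,\qquad s_N\le2|\Omega|/|H| .
\end{equation}

Suppose that some $a\in A$ has $g_N(a+H)\le g_N(0)/2$, and set $a_{N+1}=a$. This multiplies the total mass by $\theta=\sum_{j\in\ZZ}e^{-\pi j^2}$, whereas
\[
g_{N+1}(0)=\sum_je^{-\pi j^2}g_N(-ja+H)\le(\theta-e^{-\pi})g_N(0).
\]
So $s_{N+1}\ge1.04\,s_N$. Since $\log(|\Omega|/|T|)\ll d^{1+\eps/3}$, the bounds \eqref{eq:s} force this process to stop at some $N<N_0$. At that point
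\begin{equation}\label{eq:invariant}
g_N(a+H)>g_N(0)/2\qquad\text{for every }a\in A .
\end{equation}

\emph{Lifting.} Let $\Lambda=\ker\psi_N$, which has full rank since $G$ is finite. Apply Lemma \ref{lem:split} with $n=2N_0$ to obtain a subspace $U$. The covering radius of $\Lambda\cap U$ is at most $R/2$. By \eqref{eq:invariant}, each $a\in A$ has a lift $z_a\in\Gamma_N$ with $\psi_N(z_a)=a+H$ and $|\pr z_a|\le1$.

Define $\Theta\colon\RR^A\to U^\perp$ by $\Theta(y)=\sum_ay_a\pr z_a$, and put $V_1=(\ker\Theta)^\perp$. This subspace is rational because $\Theta(\ZZ^A)$ lies in the lattice $\pr\Gamma_N$. Its dimension is at most $2N_0\le\ell$.

\emph{Rounding.} Let $x\in P_{V_1}(\ell)$. Thus $x=\phi(w)$, where $w\in\ZZ^A$ and $\Theta(w)=\Theta(y)$ for some $y$ with $\|y\|_1\le\ell$. By Lemma \ref{lem:round}(i), we may assume that $y$ has at most $2N_0$ non-zero coordinates.

Round these coordinates up or down, independently and without bias, to get $y'\in\ZZ^A$. Then $\|y'\|_1\le2\ell$ and $\EE|\Theta(y-y')|^2\le N_0/2$. Fix an outcome with $|\Theta(y-y')|\le\sqrt{N_0}$, and put $z=\sum_a(w_a-y'_a)z_a\in\Gamma_N$. We have
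\[
\psi_N(z)=x-\phi(y')+H,\qquad|\pr z|\le\sqrt{N_0}.
\]
Subtracting a suitable vector of $\Lambda\cap U$ changes neither fact, and makes $|z|\le\sqrt{N_0}+R/2\le R$. By \eqref{eq:ball}, $x\in\phi(y')+\Omega$. Therefore $P_{V_1}(\ell)\subseteq2X+\Omega$, which is controlled.
\end{proof}

\subsection{Stage D: reducing the rank}

\begin{proposition}\label{prop:D}
There is a rational subspace $V\le V_1$ of dimension $O(d)$ such that $P_V(\ell)$ is controlled.
\end{proposition}
\begin{proof}
Consider the compact torus $\TT=\RR^A/(\cR+V_1^\perp)$. Its characters are the vectors $\xi\in V_1$ with $\langle\xi,\cR\rangle\subseteq\ZZ$, and all of these lie in $\QQ^A$. Let $q\colon G=\ZZ^A/\cR\to\TT$ be the natural map, and let $C(n)$ be the image of $n\cB$ in $\TT$. Then $q^{-1}(C(n))=P_{V_1}(n)$.

Put $Y=C(3\ell)$, and write $6X\subseteq F+2X$ with $|F|\le K^7$. As $\dim V_1\le\ell$, Lemma \ref{lem:round}(ii) gives
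\[
Y+Y=C(6\ell)\subseteq q(6X)+C(\ell)\subseteq q(F)+Y .
\]
So Lemma \ref{lem:spec} applies to $f=1_Y/\mu(Y)$, with $\sigma=\mu(Y)$ and $L=K^7$. By Corollary \ref{cor:weak}, a proportion $K^{-O(1)}$ of the spectrum lies in a rational subspace $V\le V_1$ of dimension $O(d)$.

These characters are trivial on the image $\TT_0$ of $V^\perp$. By Lemma \ref{lem:spec}(ii), $\TT_0$ is covered by $K^{O(1)}$ translates of $C(6\ell)$. Hence $q(P_V(\ell))\subseteq C(\ell)+\TT_0$ is covered by $K^{O(1)}$ translates of $C(7\ell)$.

Two elements of $G$ that map into the same translate differ by an element of $P_{V_1}(14\ell)$. By Lemma \ref{lem:round}(ii), this set is contained in $14X+P_{V_1}(\ell)$, which is controlled.
\end{proof}

\subsection{Completing the proofs}\label{subsec:end}

We no longer assume that $G$ is finite.

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Let $k=\dim\cR^\perp$ be the torsion-free rank of $G$. We first check that $k=O(d)$. Let $Y$ be the image of $2X$ in $G/G_{\mathrm{tors}}\cong\ZZ^k$. Since $4X$ is covered by $K^5$ translates of $2X$, we have $|Y+Y|\le K^5|Y|$.

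A subset of $\ZZ^k$ with doubling $L$ meets at most $L^6$ residue classes modulo $2$, by \cite[Proposition B.1]{Man}. On the other hand $A$ generates $G$, so $Y$ meets at least $2^{\min(k,\ell)}$ classes. Thus $\min(k,\ell)=O(d)$, and so $k=O(d)$.

The set $P_*=P_{\cR^\perp}(\ell)$ is finite and contains $X$. Choose $M\ge1$ such that the subgroup $\{Mx:x\in G\}$ meets $P_*-P_*+4X$ only in $0$, and let $\bar G$ be the quotient by this subgroup. Then $\bar G$ is finite and $X$ injects into it, so our standing hypotheses hold in $\bar G$. Let $\bar V\le\RR^A$ be given by Proposition \ref{prop:D} for $\bar G$, and put $V=\bar V+\cR^\perp$.

The image of $P_V(\ell)$ in $\bar G$ is covered by $K^{O(1)}$ translates of the image of $2X$. Also $P_V(\ell)\subseteq P_*$. By the choice of $M$, two elements of $P_V(\ell)$ that map into the same translate differ by an element of $4X$. So $P_V(\ell)$ is controlled.
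\end{proof}

Fix this $V$, and let $r=\dim V\le\ell$. By Lemma \ref{lem:round}(ii) there is a set $F$, with $|F|\le K^{O(1)}$, such that
\begin{equation}\label{eq:sandwich}
nA\subseteq P_V(n)\subseteq F+(n+2\ell)A\qquad\text{for all integers }n\ge0 .
\end{equation}
It follows that
\begin{equation}\label{eq:card}
|P_V(2n)|\le K^{O(1)}|nA|\qquad(n\ge\ell).
\end{equation}
Indeed, for $n\le3\ell$ the set $P_V(2n)$ is controlled. For $n\ge3\ell$, Lemma \ref{lem:round}(iii) covers it by $13^r$ translates of $P_V(n-2\ell)\subseteq F+nA$.

This already bounds the cardinality of $P_V(\ell)$. Its size could still be much larger, if the map $\Gamma_V\to G/H_V$ has many collisions. To remove these we use the following lemma, proved in Appendix \ref{app:count}.

\begin{lemma}\label{lem:count}
Let $Q\subseteq\RR^r$ be a symmetric convex body, and let $\Lambda\subseteq\RR^r$ be a lattice of any rank. There is a subspace $W$ spanned by vectors of $\Lambda$ such that
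\[
|\Lambda\cap4Q|\le e^{O(r)}\,\frac{\vol(Q\cap W)}{\det(\Lambda\cap W)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:growth}]
For a rational subspace $V'$ with $\cR^\perp\le V'\le V$, put
\[
\nu(V')=|H_{V'}|\,\vol(B_{V'})/\det\Gamma_{V'} .
\]
Let $j=\dim V'$. The images of some $j$ coordinate vectors are linearly independent. The centred parallelepiped that they span lies in $jB_{V'}$, and contains a fundamental domain for $\Gamma_{V'}$. So for $n\ge\ell$,
\begin{equation}\label{eq:upper}
|nA|\le|H_{V'}|\,|\Gamma_{V'}\cap nB_{V'}|\le2^r\nu(V')\,n^{\dim V'} .
\end{equation}

We claim that for each $n\ge\ell$ some such $V'$ satisfies
\begin{equation}\label{eq:lower}
\nu(V')\,n^{\dim V'}\le K^{O(1)}|nA| .
\end{equation}
Let $Q=nB_V$, and let $\Lambda$ be the kernel of $\Gamma_V\to G/H_V$, which is the image of $\cR$ in $\Gamma_V$. Take $W$ from Lemma \ref{lem:count}, and define $V'$ by $V'^\perp/V^\perp=W$. Then $\cR^\perp\le V'\le V$, and $|H_{V'}|=|H_V|\,[\Gamma_V\cap W:\Lambda\cap W]$. Writing $\pr$ for the projection along $W$, we obtain
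\[
\nu(V')\,n^{\dim V'}=|H_V|\,\frac{\vol(\pr Q)\det(\Lambda\cap W)}{\det\Gamma_V}.
\]

By averaging over translates of $Q$, we have $|\Gamma_V\cap2Q|\ge\vol(Q)/\det\Gamma_V$. At most $|\Lambda\cap4Q|$ of these points have the same image in $G/H_V$. Hence
\[
|P_V(2n)|\ge e^{-O(r)}\,|H_V|\,\frac{\vol(Q)\det(\Lambda\cap W)}{\vol(Q\cap W)\det\Gamma_V}.
\]
The Rogers--Shephard inequality \cite{RS} gives $\vol(Q\cap W)\vol(\pr Q)\le2^r\vol(Q)$. Together with \eqref{eq:card}, this proves \eqref{eq:lower}.

Theorem \ref{thm:growth} follows from \eqref{eq:upper} and \eqref{eq:lower}, with $c_j$ the infimum of $\nu(V')$ over subspaces $V'$ of dimension $j$. Taking $n=\ell$, the same two inequalities show that some $P_{V'}(\ell)$ has size at most $K^{O(1)}|X|$. This proves Theorem \ref{thm:main} when $0\in A=-A$.

For general $A$, put $A'=A-A$. The Pl\"unnecke inequalities give $|\ell A'|\le K^2|\ell A|$ and $|2\ell A'|\le K^4|\ell A'|$, and $\ell A$ lies in a translate of $\ell A'$. So it suffices to apply the symmetric case to $A'$.
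\end{proof}

\begin{remark}
The exponent $1+\eps$ comes from the factor $n^{6\eta}$ in Lemma \ref{lem:entropy}, and from the logarithms in Theorem \ref{thm:rsd}. We do not know whether $\ell\ge C\log K$ suffices. For much smaller $\ell$ one must allow several translates. The argument also breaks down there, because the vectors in \eqref{eq:ball} are no longer words of length $O(\ell)$.
\end{remark}

\appendix

\section{A variant of an argument of Raghavan}\label{app:entropy}

We prove Lemma \ref{lem:entropy}. The method is that of \cite[Section 3]{Rag}, which builds on \cite{GGMT}. We use a simpler penalty term, with a constant weight.

We need the Kaimanovich--Vershik inequality: for independent $\zeta_1,\zeta_2,\zeta_3$,
\begin{equation}\label{eq:kv}
\HH(\zeta_1+\zeta_2+\zeta_3)-\HH(\zeta_1+\zeta_2)\le\HH(\zeta_2+\zeta_3)-\HH(\zeta_2).
\end{equation}
For independent $\alpha,\beta$, write $\Delta(\alpha;\beta)=\HH(\alpha-\beta)-\frac12\HH(\alpha)-\frac12\HH(\beta)\ge0$ for the entropic Ruzsa distance.

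\begin{proof}[Proof of Lemma \ref{lem:entropy}]
By compactness, there are random variables $\alpha,\beta$ with values in $S$ that minimize
\[
\Delta(\alpha;\beta)-\eta\big(\HH(\alpha)+\HH(\beta)\big).
\]
Put $\Delta_n=\Delta(\alpha_n;\beta_n)$ and $h_n=\HH(\alpha_n)+\HH(\beta_n)$. Comparison with the uniform distribution gives
\[
\Delta_1+\eta\,(2\log|S|-h_1)\le\delta .
\]
Hence $\Delta_1\le\delta$ and $\HH(\alpha)\ge\log|S|-\delta/\eta$.

Let $n\ge2$, and write $\alpha_n=\alpha+\alpha_{n-1}$ and $\beta_n=\beta+\beta_{n-1}$, with all four summands independent. By the chain rule,
\begin{align*}
\HH(\alpha-\beta)+\HH(\alpha_{n-1}-\beta_{n-1})&\ge\HH(\alpha_n-\beta_n)+\HH(\alpha-\beta\mid\alpha_n,\beta_n),\\
\HH(\alpha)+\HH(\alpha_{n-1})&=\HH(\alpha_n)+\HH(\alpha\mid\alpha_n),
\end{align*}
and the second identity also holds for $\beta$. Therefore $\Delta_1+\Delta_{n-1}\ge\Delta_n+\Delta'$, where $\Delta'$ is the average distance between $\alpha$ conditioned on $\alpha_n$ and $\beta$ conditioned on $\beta_n$.

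These conditioned variables still take values in $S$, and their entropies sum on average to $h_1-(h_n-h_{n-1})$. So minimality gives $\Delta'\ge\Delta_1-\eta(h_n-h_{n-1})$. Combining the last two inequalities and summing over $n$, we find that
\[
\Delta_n\le u_n:=\Delta_1+\eta(h_n-h_1).
\]

By \eqref{eq:kv},
\[
\HH(\alpha_{2n})\le\HH(\alpha_{2n}-\beta_n)\le2\HH(\alpha_n-\beta_n)-\HH(\beta_n)=\HH(\alpha_n)+2\Delta_n,
\]
and likewise for $\beta$. Thus $h_{2n}-h_n\le4u_n$, which says that $u_{2n}\le(1+4\eta)u_n$. When $n$ is a power of two, we conclude that
\[
\eta\big(\HH(\alpha_n)-\HH(\alpha)\big)\le u_n\le\delta(1+4\eta)^{\log_2n}\le\delta n^{6\eta}.\qedhere
\]
\end{proof}

\section{Counting lattice points in a convex body}\label{app:count}

We deduce Lemma \ref{lem:count} from three known results. A lattice is \emph{stable} if it has determinant $1$ and all its sublattices have determinant at least $1$.

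\begin{itemize}
\item A stable lattice of rank $j$ has covering radius $O(\sqrt j)$. Regev and Stephens-Davidowitz \cite[Section 6]{RSD} proved this assuming the slicing conjecture, which is now a theorem of Klartag and Lehec \cite{KL}.
\item Every lattice has a \emph{canonical filtration} $0=\Lambda_0\subset\dots\subset\Lambda_k=\Lambda$ by primitive sublattices, such that $\Lambda_i/\Lambda_{i-1}$ is $\lambda_i$ times a stable lattice and $\lambda_1<\dots<\lambda_k$. See \cite[Section 2]{RSD}.
\item For every symmetric convex body $Q\subseteq\RR^r$ there is a centred ellipsoid $\mathcal E$ such that each of $Q$ and $\mathcal E$ is covered by $e^{O(r)}$ translates of the other. This is due to Milman; see \cite[Chapter 7]{Pisier}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:count}]
The statement is invariant under linear maps, so we may assume that $\mathcal E$ is the ball of radius $\sqrt r$. Then
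\[
|\Lambda\cap4Q|\le e^{O(r)}|\Lambda\cap2\mathcal E|\le e^{O(r)}\rho(\Lambda).
\]

Let $M$ be a stable lattice of rank $j$. We claim that $\rho(\lambda M)\le e^{O(j)}\max(1,\lambda^{-j})$. By monotonicity we may assume that $\lambda\le1$. The Voronoi cell of $x\in\lambda M$ has volume $\lambda^j$, and each point $y$ in it satisfies $|y|^2\le2|x|^2+O(j)$. Hence
\[
\lambda^j\rho(\lambda M)\le e^{O(j)}\int_{\RR^j}e^{-\pi|y|^2/2}\,dy=e^{O(j)},
\]
as claimed.

Now apply \eqref{eq:fibre} along the canonical filtration. This gives $\rho(\Lambda)\le e^{O(r)}/\det\Lambda_i$, where $i$ is the number of the $\lambda$'s that are less than $1$. Let $W$ be the span of $\Lambda_i$.

Finally, $\mathcal E\cap W$ contains a unit cube of $W$. By Brunn's theorem, every translate of $Q$ meets $W$ in volume at most $\vol(Q\cap W)$. So $\vol(Q\cap W)\ge e^{-O(r)}$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

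\bibitem{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993).

\bibitem{BT} E.~Breuillard and M.~Tointon, \emph{Nilprogressions and groups with moderate growth}, Adv. Math. \textbf{289} (2016).

\bibitem{GGMT} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025).

\bibitem{GMT} B.~Green, F.~Manners and T.~Tao, \emph{Sumsets and entropy revisited}, arXiv:2306.13403.

\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025).

\bibitem{LR} S.~Lovett and O.~Regev, \emph{A counterexample to a strong variant of the Polynomial Freiman--Ruzsa conjecture in Euclidean space}, Discrete Anal. (2017).

\bibitem{Man} F.~Manners, \emph{Finding a low-dimensional piece of a set of integers}, arXiv preprint, December 2015.

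\bibitem{NV} H.~Nguyen and V.~Vu, \emph{Optimal inverse Littlewood--Offord theorems}, Adv. Math. \textbf{226} (2011).

\bibitem{Pisier} G.~Pisier, \emph{The volume of convex bodies and Banach space geometry}, Cambridge University Press, 1989.

\bibitem{Rag} R.~Raghavan, \emph{Improved bounds for the Freiman--Ruzsa theorem}, arXiv:2512.11217.

\bibitem{RSD} O.~Regev and N.~Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. \textbf{199} (2024); arXiv:1611.05979.

\bibitem{RS} C.~A.~Rogers and G.~C.~Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958).

\bibitem{Sanders} T.~Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012).

\bibitem{Sanders2} T.~Sanders, \emph{The structure theory of set addition revisited}, Bull. Amer. Math. Soc. \textbf{50} (2013).

\bibitem{Tao} T.~Tao, \emph{Inverse theorems for sets and measures of polynomial growth}, Q. J. Math. \textbf{68} (2017).

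\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{TVjohn} T.~Tao and V.~Vu, \emph{John-type theorems for generalized arithmetic progressions and iterated sumsets}, Adv. Math. \textbf{219} (2008).

\bibitem{TVsharp} T.~Tao and V.~Vu, \emph{A sharp inverse Littlewood--Offord theorem}, Random Structures Algorithms \textbf{37} (2010).

\end{thebibliography}
\end{document}
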